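\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial_\xi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spr}{spr}

\begin{document}
\title[Critical speed of a shifting niche]{Principal eigenvalues of nonlocal operators with drift and the critical speed of a shifting niche}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a KPP population with nonlocal dispersal whose bounded niche shifts at speed $c$. Coville proved survival for small $|c|$ and extinction for large $|c|$. He left open whether one critical speed in each direction separates the two regimes, and whether it is given by a formula. We answer both questions. On the line, the threshold is sharp for every niche if and only if the dispersal kernel is even. For even kernels, in any dimension and with arbitrary tails, we prove that the principal eigenvalue is nonincreasing in $|c|$ and obtain a max--min formula for the critical speed. For compactly supported kernels in $\R^N$ there is a dichotomy. Either the kernel is even up to an exponential weight transverse to the shift, and the threshold is always sharp, or there are niches whose set of survival speeds has arbitrarily many components.
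\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Principal eigenvalue problem}

Our first aim is to determine how the principal eigenvalue of
\begin{equation}\label{EP}
\cL_c\varphi:=c\,\pd\varphi+J*\varphi-\varphi+a(x)\varphi=\lambda\varphi,\qquad x\in\R^N,
\end{equation}
depends on the speed $c\in\R$. Here $\xi$ is a fixed unit vector, $\pd=\xi\cdot\nabla$, $J$ is a dispersal kernel and $a$ is a growth rate. If $J*\varphi-\varphi$ is replaced by $\Delta\varphi$, the substitution $\varphi=e^{-c\xi\cdot x/2}\tilde\varphi$ removes the drift and gives $\lambda(c)=\lambda(0)-c^2/4$. No such substitution is available for \eqref{EP}.

In dimension one, the principal eigenvalue with drift was constructed by Li et al.\ \cite{LCW} and by Coville and Hamel \cite{CH}; see also Cloez and Gabriel \cite{CG}. Du et al.\ \cite{DFN} computed its large-domain limit for constant $a$, and Tong and Zhou \cite{TZ} did so for almost periodic coefficients. Vo \cite{Vo} studied its dependence on the domain, the coefficients and the dispersal range. Liang et al.\ \cite{LZZ} gave existence criteria on compact manifolds, and Wu et al.\ \cite{WFLN} treated time-periodic cooperative systems on an interval. As far as we know, monotonicity in $c$ has not been decided for nonconstant $a$.

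There are two obstacles. The first is that, for $N\ge2$, the operator $\pd$ gives regularity only along lines, so \eqref{EP} is not a perturbed ordinary differential equation. The second is that asymmetry of $J$ can be hard to detect. If $J$ has mean zero and $a$ is constant, the eigenvalue is largest at $c=0$, whether or not $J$ is even.

We handle both with ideas from \cite{WFLN}. The central observation there is that, in a bounded domain, every characteristic reaches the inflow boundary within a bounded time, so that only the compact dispersal term remains. We use this to obtain direct and adjoint eigenfunctions in balls, and from them a max--min formula that displays the dependence on $c$. The same paper computes large-domain limits with exponential profiles whose exponent varies slowly, a device that appears in piecewise form in \cite{DFN}. We adapt it to the potentials $2\varepsilon\cos(k\cdot x)$. The asymmetry of $J$ then shows at order $\varepsilon^4$, and a rigidity argument proves that it cannot be hidden from every frequency $k$.

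\subsection{Persistence in a shifting environment}

Problem \eqref{EP} comes from linearizing, in the moving frame, the model
\begin{equation}\label{NL}
\left\{
\begin{aligned}
&\partial_tu=J*u-u+f(x-ct\xi,u),&&x\in\R^N,\ t>0,\\
&u(x,0)=u_0(x),&&x\in\R^N,
\end{aligned}
\right.
\end{equation}
in which the favorable region is bounded and moves with the climate. With local diffusion, the population survives exactly when $c^2<4\lambda(0)$; see \cite{PL,BDNZ,BR}. Discrete-time models are studied in \cite{ZK,LMS}.

For \eqref{NL} with $c=0$, a spectral persistence criterion is due to Berestycki et al.\ \cite{BCV}. For $N=1$ and $c\neq0$, De Leenheer et al.\ \cite{DSZ} treated a family of plateau-shaped niches with even, thin-tailed kernels. Coville \cite{Cov} obtained a criterion for general niches and compactly supported kernels on the line. Assuming survival at $c=0$, he found positive numbers $c^{*,\pm}\le c^{**,\pm}$ such that the population survives for $-c^{*,-}<c<c^{*,+}$ and dies out for $c\ge c^{**,+}$ and for $c\le-c^{**,-}$. In \cite[Section~1]{Cov} he states two open problems, for symmetric as well as for general kernels:
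\begin{itemize}
\item[(Q1)] Are the thresholds sharp, that is, can one take $c^{*,\pm}=c^{**,\pm}$?
\item[(Q2)] Is there a formula for them, as in the local case?
\end{itemize}
For even kernels we answer both questions affirmatively (Theorem~\ref{T3}). For every other kernel on the line we answer (Q1) negatively (Theorem~\ref{T4}).

\subsection{Basic notation and assumptions}

Let $B_R$ be the open ball of radius $R$ about the origin. We always assume
\begin{itemize}
\item[(J)] $J\in C(\R^N)$, $J\ge0$, $J(0)>0$ and $\int_{\R^N}J=1$.
\end{itemize}
Set
\[
m(\nu)=\int_{\R^N}J(z)e^{-\nu\cdot z}\,dz,\qquad \mathcal E=\{\nu\in\R^N:m(\nu)<\infty\}.
\]
The same integral defines $m$ on $\mathcal E+i\R^N$. The relevant symmetry condition is
\begin{itemize}
\item[(S)] there is $\nu_0\perp\xi$ such that $J_0(z):=J(z)e^{-\nu_0\cdot z}$ satisfies $J_0(-z)=J_0(z)$.
\end{itemize}
Even kernels satisfy (S). When $N=1$ they are the only ones that do.

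A \emph{niche} is a function $a\in C_b(\R^N)$ with $\limsup_{|x|\to\infty}a(x)<0$. For \eqref{NL} we assume
\begin{itemize}
\item[(F)] $f(x,u)=u\,r(x,u)$, where $r$ is continuous on $\R^N\times[0,\infty)$ and strictly decreasing in $u$. On each set $\R^N\times[0,M]$, $r$ is bounded and uniformly Lipschitz in $u$. Moreover, $r(\cdot,M_0)\le0$ for some $M_0>0$, and $a:=r(\cdot,0)$ is a niche.
\end{itemize}
Every niche occurs in this way, for instance with $f=u(a(x)-u)$.

For $a\in C_b(\R^N)$ define
\begin{align*}
\lambda(c;a)&=\sup\{\lambda:\ \cL_c\varphi\ge\lambda\varphi\text{ in }\R^N\text{ for some }\varphi\in C_c^\infty(\R^N),\ \varphi\ge0,\ \varphi\not\equiv0\},\\
\ol\lambda(c;a)&=\inf\{\lambda:\ \cL_c\chi\le\lambda\chi\text{ in }\R^N\text{ for some }\chi\in C^1(\R^N),\ \chi>0\}.
\end{align*}
We call $\lambda(c;a)$ the principal eigenvalue, and we omit $a$ when it is fixed. The \emph{survival set} of a niche is
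\[
\cS(a)=\{c\in\R:\lambda(c;a)>0\}.
\]

\subsection{Main results}

\subsubsection{\textbf{Variational characterization and monotonicity}}

Let $\mathcal W=\{w\in C_c(\R^N):w\ge0,\ \int w^2=1\}$. Under (S), for $w\in\mathcal W$ and $g\in C^1(\R^N)$, set
\begin{align*}
I(w,g)&=\iint J_0(x-y)w(x)w(y)\cosh\bigl(g(x)-g(y)\bigr)\,dx\,dy+\int(a-1)w^2\,dx,\\
T(w,g)&=\int w^2\,\pd g\,dx .
\end{align*}

\begin{theorem}\label{T1}
Assume (J) and (S), and let $a\in C_b(\R^N)$. Then
\begin{equation}\label{maxmin}
\lambda(c)=\sup_{w\in\mathcal W}\ \inf_{g\in C^1(\R^N)}\bigl\{I(w,g)-c\,T(w,g)\bigr\},\qquad c\in\R.
\end{equation}
Moreover, $\lambda(c)$ is even in $c$ and nonincreasing in $|c|$.
\end{theorem}

Formula \eqref{maxmin} is a symmetrized formula of Donsker--Varadhan type \cite{DV}, in the spirit of Holland \cite{Hol}. For elliptic operators with an incompressible drift, a related formula and monotonicity in the drift amplitude were proved by Liu and Lou \cite{LL}.

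\subsubsection{\textbf{Persistence criterion and the critical speed}}

The next result extends \cite[Theorem~1.1]{Cov} to all dimensions and to all kernels satisfying (J).

\begin{theorem}\label{T2}
Assume (J) and (F). Let $u$ solve \eqref{NL} with $u_0\in C_b(\R^N)$, $u_0\ge0$, $u_0\not\equiv0$.
\begin{itemize}
\item[(i)] If $c\notin\cS(a)$, then $\|u(\cdot,t)\|_\infty\to0$ as $t\to\infty$.
\item[(ii)] If $c\in\cS(a)$, there is a positive continuous function $U_c$, vanishing at infinity and independent of $u_0$, such that $U_c(x-ct\xi)$ solves the equation in \eqref{NL} and
\[
\lim_{t\to\infty}\|u(\cdot,t)-U_c(\cdot-ct\xi)\|_\infty=0.
\]
\item[(iii)] The set $\cS(a)$ is open and bounded.
\end{itemize}
\end{theorem}

Thus (Q1) asks whether $\cS(a)$ is an interval whenever it contains $0$.

\begin{theorem}[Sharp critical speed]\label{T3}
Assume (J) and (S), and let $a$ be a niche. If $\lambda(0)\le0$, then $\cS(a)$ is empty. If $\lambda(0)>0$, then $\cS(a)=(-c^*,c^*)$, where
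\begin{equation}\label{cstar}
c^*=\sup_{w\in\mathcal W}\ \inf_{\substack{g\in C^1(\R^N)\\ T(w,g)>0}}\frac{I(w,g)}{T(w,g)}\in(0,\infty).
\end{equation}
\end{theorem}

\begin{remark}
(i) The counterpart of $I$ for the Laplacian is $\int(aw^2-|\nabla w|^2+w^2|\nabla g|^2)$. With this functional, the Cauchy--Schwarz inequality reduces \eqref{cstar} to the classical value $2\sqrt{\lambda(0)}$.

(ii) The choice $g=\mu\,\xi\cdot x$ gives
\[
c^*\le\inf_{\mu>0}\frac1\mu\sup_{w\in\mathcal W}I(w,\mu\,\xi\cdot x)
\le\inf_{\mu>0}\frac1\mu\Bigl(\int J_0(z)e^{\mu\xi\cdot z}dz-1+\sup a\Bigr).
\]
For $N=1$, the last expression is the upper bound found in \cite{Cov}.
\end{remark}

\subsubsection{\textbf{Necessity of the symmetry condition}}

\begin{theorem}\label{T4}
Assume (J), and suppose that (S) fails.
\begin{itemize}
\item[(i)] If $J$ has compact support, then for every $n\ge1$ there is a smooth niche $a$ such that $0\in\cS(a)$ and $\cS(a)$ has more than $n$ connected components.
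\item[(ii)] If $N=1$, with no condition on the tails of $J$, there is a smooth niche $a$ such that $0\in\cS(a)$ and $\cS(a)$ is not an interval. If in addition $\min m<1$, then $a$ can be chosen even and nonincreasing in $|x|$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $\min m<1$ holds, for example, if $J$ has compact support and nonzero mean. The other niches that we construct consist of several patches. In all cases the population survives at rest, dies out at some speed, and survives again at a higher speed in the same direction. We do not prove that (S) is necessary when $N\ge2$ and $J$ has unbounded support. That case lies outside the setting of \cite{Cov}.
\end{remark}

\noindent{\bf Organization of the paper.}
Section~2 collects elementary facts about $\lambda$ and $\ol\lambda$. Section~3 constructs eigenfunctions in balls, proves Theorem~\ref{T1}, and expands the eigenvalue for small periodic potentials. Theorems~\ref{T2} and \ref{T3} are proved in Section~4, and Theorem~\ref{T4} in Section~5. The Appendix contains the rigidity result.

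\section{Preliminaries}

\begin{lemma}\label{basic}
Let $a\in C_b(\R^N)$.
\begin{itemize}
\item[(i)] Let $\varphi\in L^1(\R^N)$ be nonnegative, nonzero and compactly supported. If $\cL_c\varphi\ge\lambda\varphi$ in the sense of distributions, then $\lambda(c)\ge\lambda$.
\item[(ii)] Let $W\in L^\infty(\R^N)$ satisfy $c\,\pd W\in L^\infty_{\rm loc}$, and let $W^+$ be nonzero and compactly supported. If $\cL_cW\ge\lambda W$ a.e.\ in $\{W>0\}$, then $\lambda(c)\ge\lambda$.
\item[(iii)] $\lambda(c)\le\ol\lambda(c)\le\sup a$.
\item[(iv)] The function $c\mapsto\lambda(c)$ is lower semicontinuous.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\eta_\varepsilon\ge0$ be a standard mollifier and $\varphi_\varepsilon=\varphi*\eta_\varepsilon$. Since $a$ is uniformly continuous on compact sets,
\[
\cL_c\varphi_\varepsilon=(\cL_c\varphi)*\eta_\varepsilon+a\varphi_\varepsilon-(a\varphi)*\eta_\varepsilon\ge(\lambda-o(1))\varphi_\varepsilon .
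\]

(ii) We have $c\,\pd W^+=\mathbf 1_{\{W>0\}}\,c\,\pd W$ and $J*W^+\ge\max\{J*W,0\}$. So (i) applies to $W^+$.

(iii) Let $\cL_c\varphi\ge\lambda\varphi$ and $\cL_c\chi\le\mu\chi$, with $\varphi,\chi$ as in the definitions. Let $\varphi/\chi$ attain its maximum $\theta>0$ at $x_0$. Then
\[
0\le\cL_c(\theta\chi-\varphi)(x_0)\le(\mu-\lambda)\varphi(x_0),
\]
so $\lambda\le\mu$. For the second inequality take $\chi=1$.

(iv) Let $\mu<\lambda(c)$. Choose $\lambda>\mu$ and a test function with $\cL_c\varphi\ge\lambda\varphi$. Then $(\cL_c-\mu)\varphi>0$ where $\varphi>0$. At a zero of $\varphi$ in $\supp\varphi$ we have $\nabla\varphi=0$, so $(\cL_c-\mu)\varphi=J*\varphi>0$ there as well. By compactness, $(\cL_{c'}-\mu)\varphi>0$ on $\supp\varphi$ for $c'$ near $c$. Outside $\supp\varphi$ this expression equals $J*\varphi\ge0$. Hence $\lambda(c')\ge\mu$.
\end{proof}

The next lemma shows that a thin favorable layer can sustain a population at rest but has little effect when $c\ne0$.

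\begin{lemma}\label{layer}
Let $a\in C_b(\R^N)$. If $\sup a>1$, then $\lambda(0;a)>0$. If $a(x)\le a_0+b(\xi\cdot x)$ with $a_0\in\R$ and $0\le b\in C_c(\R)$, then
\begin{equation}\label{layerbd}
\ol\lambda(c;a)\le c\,\xi\cdot\nu+e^{\|b\|_{L^1}/|c|}\,m(\nu)-1+a_0\qquad\text{for }c\neq0,\ \nu\in\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion use any test function supported in $\{a>1\}$. For the second use $\chi=\exp(\nu\cdot x-h(\xi\cdot x))$, where $h'=b/c$. The oscillation of $h$ is $\|b\|_{L^1}/|c|$, and $c\,\pd\chi=(c\,\xi\cdot\nu-b(\xi\cdot x))\chi$.
\end{proof}

\section{Principal spectral theory}

\subsection{Existence of principal eigenfunctions in balls}

For $\Omega=B_R$ write
\[
J_\Omega\varphi(x)=\int_\Omega J(x-y)\varphi(y)\,dy,\qquad J^*_\Omega\varphi(x)=\int_\Omega J(y-x)\varphi(y)\,dy.
\]
The following proof is a stationary, $N$-dimensional form of the compactness argument in \cite[Section~3.1]{WFLN}. The reduction to a spectral radius equal to one is classical; see \cite{LZZ} and the references there.

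\begin{proposition}\label{ball}
Let $a\in C_b(\R^N)$ and $c\neq0$. There are $\lambda_R\in\R$ and $\varphi,\varphi^*\in C(\ol\Omega)$, positive in $\Omega$ and with $\pd\varphi,\pd\varphi^*\in C(\ol\Omega)$, such that
\begin{equation}\label{eig}
\begin{aligned}
c\,\pd\varphi+J_\Omega\varphi+(a-1)\varphi&=\lambda_R\varphi\ \text{ in }\Omega,&\quad \varphi&=0\ \text{ on }\partial\Omega\cap\{c\,\xi\cdot x\ge0\},\\
-c\,\pd\varphi^*+J^*_\Omega\varphi^*+(a-1)\varphi^*&=\lambda_R\varphi^*\ \text{ in }\Omega,&\quad \varphi^*&=0\ \text{ on }\partial\Omega\cap\{c\,\xi\cdot x\le0\}.
\end{aligned}
\end{equation}
Moreover, $\lambda(c)=\sup_{R>0}\lambda_R$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Integration up to the inflow boundary.}
Let $\tau(x)=\max\{t\ge0:x+ct\xi\in\ol\Omega\}$. This function is continuous on $\ol\Omega$, is bounded by $\tau_0=2R/|c|$, and vanishes on $\partial\Omega\cap\{c\,\xi\cdot x\ge0\}$. For $\lambda\in\R$ define
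\[
K_\lambda\varphi(x)=\int_0^{\tau(x)}\exp\Bigl(\int_0^t[a(x+cs\xi)-1-\lambda]\,ds\Bigr)(J_\Omega\varphi)(x+ct\xi)\,dt .
\]
Since $J_\Omega$ is compact and $\tau$ is bounded, $K_\lambda$ is a compact positive operator on $C(\ol\Omega)$ for \emph{every} real $\lambda$. For $\mu\le\lambda$ we have $K_\lambda\le K_\mu\le e^{(\lambda-\mu)\tau_0}K_\lambda$. Hence the spectral radius $\spr K_\lambda$ is continuous in $\lambda$. It tends to $0$ as $\lambda\to+\infty$, because $\|K_\lambda\|$ does.

Choose $\delta,\kappa>0$ with $2\delta<R$ and $J\ge\kappa$ on $B_{3\delta}$. For $\varphi\ge0$,
\[
\inf_{B_\delta}K_\lambda\varphi\ge\Bigl(\kappa|B_\delta|\int_0^{\delta/|c|}e^{-(\|a\|_\infty+1+\lambda)t}\,dt\Bigr)\inf_{B_\delta}\varphi .
\]
Iterating this inequality shows that $\spr K_\lambda\to\infty$ as $\lambda\to-\infty$. So $\spr K_{\lambda_R}=1$ for some $\lambda_R$. The Krein--Rutman theorem gives $\varphi\ge0$, $\varphi\not\equiv0$, with $K_{\lambda_R}\varphi=\varphi$. Differentiation along lines parallel to $\xi$ gives the first line of \eqref{eig}.

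If $\varphi(x)=0$ for some $x\in\Omega$, then $J_\Omega\varphi(x)=0$, so $\varphi$ vanishes near $x$. By connectedness, $\varphi>0$ in $\Omega$.

\textbf{Step 2. The adjoint problem and the whole space.}
Step 1, applied to $-c$ and $J(-\,\cdot)$, gives $\varphi^*$ with some eigenvalue. Since $\varphi\varphi^*=0$ on $\partial\Omega$, we have $\int_\Omega\pd(\varphi\varphi^*)=0$. Pairing the two equations then shows that the eigenvalues agree.

Extend $\varphi$ by zero. The singular part of the distribution $c\,\pd\varphi$ is $-cR^{-1}(\xi\cdot x)\varphi\,dS$ on $\partial\Omega$, which is nonnegative. Lemma~\ref{basic}(i) gives $\lambda(c)\ge\lambda_R$. Conversely, let $\phi$ be a test function with $\cL_c\phi\ge\lambda\phi$, and take $R$ with $\supp\phi\subset B_R$. Then
\[
\lambda\int\phi\varphi^*\le\int_\Omega\varphi^*\cL_c\phi=\lambda_R\int\phi\varphi^*,
\]
so $\lambda\le\lambda_R$.
\end{proof}

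\subsection{Variational characterization of the principal eigenvalue}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\nu_0\perp\xi$, the substitution $\varphi=e^{\nu_0\cdot x}\tilde\varphi$ replaces $J$ by $J_0$ in $\cL_c$ and leaves $\lambda(c)$ unchanged. Lemma~\ref{basic}(i) and Proposition~\ref{ball} do not use the mass of the kernel, so we apply them with $J_0$ in place of $J$. Put $F_c=I-cT$. As $J_0$ is even, the factor $\cosh(g(x)-g(y))$ in $I$ may be replaced by $e^{g(x)-g(y)}$.

\textbf{Step 1. The inequality $\le$ in \eqref{maxmin} for $c\neq0$.}
Take $\varphi,\varphi^*$ from Proposition~\ref{ball}, normalized so that $\rho=\varphi\varphi^*$ has integral one. Then $w=\sqrt\rho$, extended by zero, belongs to $\mathcal W$. Given $g\in C^1(\R^N)$, define for $x,y\in\Omega$
\[
\Pi(x,y)=\varphi^*(x)J_0(x-y)\varphi(y),\qquad h=\tfrac12\log(\varphi^*/\varphi)-g,\qquad h_n=n\tanh(h/n).
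\]
Then
\[
\Pi(x,y)e^{h(y)-h(x)}=J_0(x-y)w(x)w(y)e^{g(x)-g(y)},
\]
and $\rho\,\pd h=\frac12(\varphi\,\pd\varphi^*-\varphi^*\pd\varphi)-\rho\,\pd g$ is bounded. By \eqref{eig}, $\varphi J_\Omega^*\varphi^*-\varphi^*J_\Omega\varphi=c\,\pd\rho$. We use $e^s\ge1+s$ and then integrate by parts along chords of $\Omega$, at whose ends $h_n\rho$ tends to zero. This gives
\begin{align*}
\iint\Pi\,\bigl(e^{h_n(y)-h_n(x)}-1\bigr)&\ge\iint\Pi\,\bigl(h_n(y)-h_n(x)\bigr)\\
&=c\int_\Omega h_n\,\pd\rho=-c\int_\Omega\frac{\rho\,\pd h}{\cosh^2(h/n)} .
\end{align*}
Since $e^{h_n(y)-h_n(x)}\le1+e^{h(y)-h(x)}$, dominated convergence applies on both sides. Using $\int\varphi\,\pd\varphi^*=-\int\varphi^*\pd\varphi$, we obtain
\[
\iint J_0(x-y)w(x)w(y)e^{g(x)-g(y)}\ge\iint\Pi+c\int_\Omega\varphi^*\pd\varphi+c\,T(w,g).
\]
Therefore
\[
F_c(w,g)\ge\int_\Omega\varphi^*\bigl(c\,\pd\varphi+J_\Omega\varphi+(a-1)\varphi\bigr)=\lambda_R
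\]
for every $g$. Now take the supremum over $R$.

\textbf{Step 2. The inequality $\ge$ for $c\neq0$.}
Let $w\in\mathcal W$ and $w_\varepsilon=(w^2*\eta_\varepsilon)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
w_\varepsilon(x)w_\varepsilon(y)\ge\int\eta_\varepsilon(z)w(x-z)w(y-z)\,dz.
\]
Hence
\[
F_c(w_\varepsilon,g)\ge\int\eta_\varepsilon(z)F_c\bigl(w,g(\cdot+z)\bigr)\,dz+\int a\,(w_\varepsilon^2-w^2).
\]
The last term tends to zero and does not depend on $g$. So it suffices to prove $\inf_gF_c(w,g)\le\lambda_R$ when $\rho=w^2\in C_c^\infty(B_R)$.

Let $\varphi$ be the eigenfunction in $\Omega=B_R$, and put $g_\delta=\log(\sqrt{\rho+\delta}/\varphi)$ for $\delta>0$. By mollification, $g_\delta$ and $\pd g_\delta$ are uniform limits on $\supp\rho$ of smooth functions and their derivatives. So $g_\delta$ may be used in the infimum. Since $\int\rho\,\pd\rho/(\rho+\delta)=0$ and $w(y)\le\sqrt{\rho(y)+\delta}$,
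\[
F_c(w,g_\delta)\le\int_\Omega w\sqrt{\rho+\delta}\,\frac{J_\Omega\varphi}{\varphi}+\int_\Omega\rho\,\frac{c\,\pd\varphi+(a-1)\varphi}{\varphi}.
\]
The right-hand side tends to $\lambda_R$ as $\delta\to0$.

\textbf{Step 3. The case $c=0$.}
Here $\inf_gF_0(w,g)=I(w,0)$. Multiplying $\cL_0\varphi\ge\lambda\varphi$ by $\varphi$ and integrating gives $\lambda(0)\le\sup_wI(w,0)$.

Conversely, let $w\in\mathcal W$ be supported in a ball $\Omega$. Set $A=\max_{\ol\Omega}a-\varepsilon$ and $a_\varepsilon=\min\{a,A\}$. The self-adjoint operator $J_\Omega+a_\varepsilon-1$ on $L^2(\Omega)$ is a compact perturbation of a multiplication operator, so its essential spectrum lies in $(-\infty,A-1]$. The indicator function of $\Omega\cap\{a>A\}$ has Rayleigh quotient greater than $A-1$. Thus the top of the spectrum is an eigenvalue, and it is at least $I(w,0)-\varepsilon$. The modulus of a maximizer of the Rayleigh quotient is a nonnegative eigenfunction. Lemma~\ref{basic}(i), applied to its zero extension, gives $\lambda(0)\ge I(w,0)-\varepsilon$.

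\textbf{Step 4. Monotonicity.}
For $|\theta|\le1$ we have $\cosh(\theta s)\le\cosh s$, and therefore $F_c(w,\theta g)\le F_{\theta c}(w,g)$. By \eqref{maxmin}, $\lambda(c)\le\lambda(\theta c)$. The choice $\theta=-1$ gives evenness, and $\theta\in[0,1]$ gives monotonicity.
\end{proof}

\subsection{Large-domain limit for periodic potentials}

Let $p(x)=q(k\cdot x)$, where $k\in\R^N$ and $q$ is continuous and $2\pi$-periodic. For a positive $2\pi$-periodic function $P\in C^1(\R)$, the operator $\cL_c$ with potential $p$ satisfies
\[
\cL_c\bigl[e^{\nu\cdot x}P(k\cdot x)\bigr]=e^{\nu\cdot x}(A_{c,\nu}P)(k\cdot x),
\]
where
\[
A_{c,\nu}P(\theta)=c(\xi\cdot k)P'(\theta)+\int J(z)e^{-\nu\cdot z}P(\theta-k\cdot z)\,dz+\bigl(c\,\xi\cdot\nu+q(\theta)-1\bigr)P(\theta).
\]
This expression equals $+\infty$ when $\nu\notin\mathcal E$.

\begin{lemma}\label{slow}
Suppose that for every $\nu\in\R^N$ there is such a $P$ with $A_{c,\nu}P>\lambda P$ on $\R$. Then $\lambda(c;p)\ge\lambda$.
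\end{lemma}

\begin{proof}
\textbf{Step 1. A smooth choice of $P$.}
Let $A^R_{c,\nu}$ denote $A_{c,\nu}$ with the integral restricted to $B_R$. Since $J(0)>0$, there is $S>0$ such that
\begin{equation}\label{bigS}
c\,\xi\cdot\nu+\tfrac12\int_{B_1}J(z)e^{-\nu\cdot z}dz-1+\min q>\mu:=\max\{\lambda,\max q\}\qquad\text{for }|\nu|\ge S.
\end{equation}
For $|\nu|\le S$ take $P$ from the hypothesis. By monotone convergence and compactness of the circle, $A^R_{c,\nu}P>\lambda P$ for some $R\ge1$. This inequality persists for nearby values of $\nu$. For $|\nu|>S$ it holds with $P=1$, by \eqref{bigS}. A finite partition of unity in $\nu$ now gives a single $R\ge1$ and a positive $C^1$ function $P(\nu,\theta)$, periodic in $\theta$, such that
\[
A^R_{c,\nu}P(\nu,\cdot)>\lambda P(\nu,\cdot)\ \text{ for all }\nu,\qquad P(\nu,\cdot)=1\ \text{ for }|\nu|\ge S+1.
\]

\textbf{Step 2. A slowly varying exponent.}
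For small $\sigma>0$ set $W(x)=e^{-\sigma|x|^2/2}P(-\sigma x,k\cdot x)$. Write $\nu=-\sigma x$ and $\theta=k\cdot x$. Then
\begin{align*}
e^{\sigma|x|^2/2}\cL_cW\ge{}&c(\xi\cdot k)\partial_\theta P-\sigma c\,\xi\cdot\nabla_\nu P+(c\,\xi\cdot\nu+q-1)P\\
&+\int_{B_R}J(z)e^{-\nu\cdot z-\sigma|z|^2/2}P(\nu+\sigma z,\theta-k\cdot z)\,dz .
\end{align*}
As $\sigma\to0$, the right-hand side tends to $A^R_{c,\nu}P$ uniformly in $\theta$ and in $|\nu|\le S+2$. Fix $\sigma$ so small that $\sigma R^2\le1$ and $(\cL_c-\lambda)W>0$ on the compact set $Z=\{x:\sigma|x|\le S+2\}$. Outside $Z$, \eqref{bigS} gives $\cL_cW\ge\mu W$.

For a constant $\eta>0$,
\[
(\cL_c-\lambda)(W-\eta)=(\cL_c-\lambda)W-\eta(p-\lambda).
\]
On $Z$ this is positive if $\eta$ is small. On $\{W>\eta\}\setminus Z$ it is at least $(\mu-\lambda)(W-\eta)\ge0$. Since $W$ vanishes at infinity, Lemma~\ref{basic}(ii) applies to $W-\eta$.
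\end{proof}

In the rest of this subsection, either $N=1$ or $J$ has compact support. Fix $c_0\in\R$ and $k\neq0$, and put
\[
\Lambda_0(c,\nu)=c\,\xi\cdot\nu+m(\nu)-1.
\]
The function $m$ is lower semicontinuous and superlinear. It is also locally uniformly convex on the convex set $\mathcal E$, because the part of the integral over $B_1$ has positive definite Hessian and the remainder is convex. So $\Lambda_0(c_0,\cdot)$ has a unique minimizer $\nu_0$.

Fix $\delta>0$ so small that $\cV=\{\nu\in\mathcal E:|\nu-\nu_0|\le\delta\}$ is compact. This is possible because $\mathcal E$ is an interval or all of $\R^N$. For some $h_0>0$,
\begin{equation}\label{coer}
H(\nu):=\Lambda_0(c_0,\nu_0+\nu)-\Lambda_0(c_0,\nu_0)\ge h_0|\nu|^2\qquad\text{if }\nu_0+\nu\in\cV .
\end{equation}
On $\R\times\cV$ define the continuous functions
\[
D_n(c,\nu)=m(\nu)-m(\nu+ink)-inc\,\xi\cdot k,\qquad \Lambda_2=2\operatorname{Re}\frac1{D_1}.
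\]
Note that $\operatorname{Re}D_n=\int J(z)e^{-\nu\cdot z}(1-\cos(nk\cdot z))\,dz>0$ for $n\in\mathbb Z\setminus\{0\}$.

\begin{lemma}\label{expand}
Suppose that $\xi\cdot\nu_0=0$ and that $\Lambda_2$ is $C^1$ on $\R\times\cV$. Put $\alpha=\partial_c\Lambda_2(c_0,\nu_0)$ and $\beta=\nabla_\nu\Lambda_2(c_0,\nu_0)$, with $\beta=0$ if $\cV=\{\nu_0\}$. Let $p^\varepsilon(x)=2\varepsilon\cos(k\cdot x)$. There are numbers $C_\varepsilon$, independent of $t$, such that for each fixed $t\in\R$ both $\lambda(c_0+\varepsilon^2t;p^\varepsilon)$ and $\ol\lambda(c_0+\varepsilon^2t;p^\varepsilon)$ have the form
\begin{equation}\label{exp}
C_\varepsilon+\varepsilon^4\Bigl(\alpha t+\min_{\eta:\ \nu_0+\varepsilon^2\eta\in\cV}\bigl\{\varepsilon^{-4}H(\varepsilon^2\eta)+(t\xi+\beta)\cdot\eta\bigr\}+o(1)\Bigr)
\end{equation}
as $\varepsilon\to0^+$. The minimizers $\eta$ remain bounded.
\end{lemma}

\begin{proof}
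\textbf{Step 1. Approximate eigenfunctions.}
Let $\nu\in\cV$. On trigonometric polynomials we have $A_{c,\nu}=\Lambda_0-\mathcal D+2\varepsilon\cos\theta$, where $\mathcal De^{in\theta}=D_ne^{in\theta}$. Since $D_{-n}=\ol{D_n}\ne0$ for $n\neq0$, the operator $\mathcal D$ is invertible on real trigonometric polynomials of mean zero.

We use the Rayleigh--Schr\"odinger recursion. Let $P_0=1$. For $1\le j\le4$, let $\Lambda_j$ be the mean of $2P_{j-1}\cos\theta$, and let $P_j$ be the solution of mean zero of
\[
\mathcal DP_j=2P_{j-1}\cos\theta-\sum_{l=1}^j\Lambda_lP_{j-l}.
\]
By induction, $P_j(\theta+\pi)=(-1)^jP_j(\theta)$ and $\Lambda_1=\Lambda_3=0$. Also $P_1=2\operatorname{Re}(e^{i\theta}/D_1)$, so $\Lambda_2$ agrees with the earlier definition. All coefficients are continuous on $\R\times\cV$. Put
\[
P^\varepsilon=\sum_{j=0}^4\varepsilon^jP_j,\qquad \Lambda^\varepsilon=\Lambda_0+\varepsilon^2\Lambda_2+\varepsilon^4\Lambda_4 .
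\]
For small $\varepsilon$ we then have $P^\varepsilon>0$ and $A_{c,\nu}P^\varepsilon=(\Lambda^\varepsilon+O(\varepsilon^5))P^\varepsilon$, uniformly in $\theta$, $\nu\in\cV$ and $|c-c_0|\le1$.

\textbf{Step 2. Two-sided bounds.}
Let $c=c_0+\varepsilon^2t$ and $\ell_\varepsilon=\min_{\cV}\Lambda^\varepsilon(c,\cdot)$. Taking $\chi=e^{\nu\cdot x}P^\varepsilon(k\cdot x)$ with a minimizing $\nu$ gives $\ol\lambda(c;p^\varepsilon)\le\ell_\varepsilon+O(\varepsilon^5)$.

By lower semicontinuity and superlinearity, there is $\kappa>0$ such that $\Lambda_0(c,\nu)\ge\Lambda_0(c_0,\nu_0)+\kappa$ for all $\nu\notin\cV$ and all small $\varepsilon$. For these $\nu$ we get $A_{c,\nu}1\ge\Lambda_0(c,\nu)-2\varepsilon>\ell_\varepsilon$. Apply Lemma~\ref{slow}, with $P^\varepsilon$ for $\nu\in\cV$ and with $1$ otherwise. It gives $\lambda(c;p^\varepsilon)\ge\ell_\varepsilon-O(\varepsilon^5)$. By Lemma~\ref{basic}(iii), both eigenvalues equal $\ell_\varepsilon+O(\varepsilon^5)$.

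\textbf{Step 3. Expansion of $\ell_\varepsilon$.}
Since $\xi\cdot\nu_0=0$,
\[
\Lambda_0(c,\nu_0+\nu)=\Lambda_0(c_0,\nu_0)+H(\nu)+\varepsilon^2t\,\xi\cdot\nu.
\]
By \eqref{coer},
\[
\Lambda^\varepsilon(c,\nu_0+\nu)-\Lambda^\varepsilon(c,\nu_0)\ge h_0|\nu|^2-C\varepsilon^2|\nu|-C\varepsilon^4.
\]
So $\ell_\varepsilon$ is attained at $\nu_0+\varepsilon^2\eta$ with $\eta$ bounded. The minimizers in \eqref{exp} are bounded for the same reason. With $C_\varepsilon=\Lambda^\varepsilon(c_0,\nu_0)$ we have, uniformly for bounded $\eta$,
\[
\Lambda^\varepsilon(c,\nu_0+\varepsilon^2\eta)=C_\varepsilon+H(\varepsilon^2\eta)+\varepsilon^4\bigl(t\,\xi\cdot\eta+\alpha t+\beta\cdot\eta+o(1)\bigr).
\]
This proves \eqref{exp}.
\end{proof}

\section{Persistence criterion and the critical speed}

We use three standard facts about \eqref{NL} with bounded continuous nonnegative data. It has a unique bounded global solution. The comparison principle holds. The solution is positive for $t>0$ unless $u_0\equiv0$.

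The function $v(x,t)=u(x+ct\xi,t)$ solves an autonomous problem. With $\mathcal F[v]=J*v-v+f(\cdot,v)$, its form along characteristics is
\begin{equation}\label{char}
v(x,t+h)=v(x+ch\xi,t)+\int_0^h\mathcal F[v(\cdot,t+h-s)](x+cs\xi)\,ds,\qquad h>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\delta,R>0$ such that $a\le-\delta$ outside $B_R$, and fix $M\ge\max\{M_0,\|u_0\|_\infty\}$.

\textbf{Step 1. Monotone limits.}
Suppose that $0\le v\le M$ is a solution that is monotone in $t$, with pointwise limit $U$. By \eqref{char},
\[
U(x)=U(x+ch\xi)+\int_0^h\mathcal F[U](x+cs\xi)\,ds.
\]
Thus $h\mapsto U(x+ch\xi)$ is Lipschitz. Since $J*U$ is continuous, it is then $C^1$. Denoting its derivative at $h=0$ by $c\,\pd U(x)$, we have
\begin{equation}\label{stat}
c\,\pd U+J*U-U+f(x,U)=0\qquad\text{at every }x\in\R^N .
\end{equation}
Let $K=1+\sup_{\R^N\times[0,M]}|r|$. Integrating \eqref{stat} along a characteristic gives
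\begin{equation}\label{low}
U(x)\ge\int_0^1e^{-Kh}(J*U)(x+ch\xi)\,dh .
\end{equation}
If $J*U(x)=0$, then $U=0$ a.e.\ near $x$. By \eqref{low} and continuity, $J*U=0$ near $x$. So the zero set of $J*U$ is open and closed. Consequently either $U=0$ a.e., or $J*U>0$ everywhere. In the second case \eqref{low} shows that $U$ has a positive lower bound on each compact set.

\textbf{Step 2. The solution starting from $M$.}
Let $\ol v$ be the solution with initial value $M$, and let $\ol u$ be the same solution in the original frame. Since $M$ is a supersolution, $\ol v$ decreases in $t$ to an upper semicontinuous limit $\ol U$.

Put $\ell(t)=\limsup_{|x|\to\infty}\ol u(x,t)$. For fixed $t$ and large $|x|$, we have $\partial_s\ol u\le J*\ol u-(1+\delta)\ol u$ for $0<s\le t$. Fatou's lemma gives
\[
\ell(t)\le Me^{-(1+\delta)t}+\int_0^te^{-(1+\delta)(t-s)}\ell(s)\,ds,
\]
and so $\ell(t)\le Me^{-\delta t}$. As $\ol v$ decreases in $t$, for each $\eta>0$ there are $t_\eta$ and $R_\eta$ such that
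\begin{equation}\label{tail}
\ol U(x)\le\ol v(x,t)\le\eta\qquad\text{for }t\ge t_\eta,\ |x|\ge R_\eta .
\end{equation}

\textbf{Step 3. Proof of (i).}
Let $\lambda(c)\le0$, and suppose that $\ol U$ is not zero a.e. By \eqref{stat},
\[
\cL_c(\ol U-\eta)=\bigl(a-r(x,\ol U)\bigr)\ol U-\eta a .
\]
The first term on the right is nonnegative. By Step 1 and (F), it has a positive lower bound on $\ol B_R$. Hence, for small $\eta>0$,
\[
\cL_c(\ol U-\eta)\ge\delta\eta\ge\frac{\delta\eta}M(\ol U-\eta)\qquad\text{in }\R^N.
\]
By \eqref{tail} and Lemma~\ref{basic}(ii), $\lambda(c)>0$. This is a contradiction.

Thus $J*\ol U\equiv0$, and $y(h)=\ol U(x+ch\xi)$ solves $y'=(1-r(x+ch\xi,y))y$. If $c\neq0$, then $y'\ge y$ for large $h$, and boundedness forces $y\equiv0$. If $c=0$ and $\ol U(x)>0$, then $a(x)>r(x,\ol U(x))=1$, which contradicts Lemma~\ref{layer}. So $\ol U\equiv0$. Dini's theorem and \eqref{tail} give $\ol v\to0$ uniformly, and (i) follows from $v\le\ol v$.

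\textbf{Step 4. Proof of (ii).}
Let $\varphi$ be a test function with $\cL_c\varphi\ge\lambda\varphi$ and $\lambda>0$. For small $\varepsilon>0$, the function $\varepsilon\varphi$ is a stationary subsolution and $\varepsilon\varphi\le v(\cdot,1)$. The solution $\ul v$ starting from $\varepsilon\varphi$ increases to a lower semicontinuous limit $\ul U\le\ol U$. By Step 1, $\ul U$ has a positive lower bound on each compact set. Let $m_0>0$ be such a bound on $\ol B_R$.

Suppose that $\ol U(x_0)>\theta_0\ul U(x_0)$ for some $x_0$ and some $\theta_0>1$. The function $(\ol U-\eta)^+/\ul U$ is upper semicontinuous and compactly supported. For small $\eta>0$ it attains a maximum $\theta>\theta_0$ at some point $x_\eta$. Then $Z=\theta\ul U+\eta-\ol U$ is nonnegative and vanishes at $x_\eta$. At that point \eqref{stat} gives
\[
0\le c\,\pd Z+J*Z-Z=\theta\,\ul U\,\bigl[r(x_\eta,\ol U)-r(x_\eta,\ul U)\bigr]+\eta\,r(x_\eta,\ol U).
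\]
The bracket is negative, so $a(x_\eta)\ge r(x_\eta,\ol U)>0$ and $x_\eta\in B_R$. It follows that
\[
m_0\min\bigl\{r(x,s)-r(x,\theta_0s):x\in\ol B_R,\ m_0\le s\le M\bigr\}\le\eta\|a\|_\infty .
\]
The left-hand side is positive and independent of $\eta$. This is impossible for small $\eta$.

Hence $\ol U=\ul U=:U_c$, and this function is continuous. By Dini's theorem and \eqref{tail}, both $\ul v$ and $\ol v$ converge to $U_c$ uniformly. So does $v$, because $\ul v(\cdot,t)\le v(\cdot,t+1)\le\ol v(\cdot,t)$. Any two initial data can be treated with the same $M$ and $\varepsilon$, so $U_c$ does not depend on $u_0$.

\textbf{Step 5. Proof of (iii).}
Openness follows from Lemma~\ref{basic}(iv). Choose $0\le b\in C_c(\R)$ with $a(x)\le-\delta+b(\xi\cdot x)$. By \eqref{layerbd} with $\nu=0$, we have $\lambda(c)<0$ whenever $|c|>\|b\|_{L^1}/\log(1+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
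By Theorems~\ref{T1} and \ref{T2}(iii), $\cS(a)$ is empty if $\lambda(0)\le0$. Otherwise it equals $(-c^*,c^*)$ for some $c^*\in(0,\infty)$. It remains to prove \eqref{cstar}. Let $\gamma(w)$ denote the inner infimum there. Then $\gamma(w)<+\infty$, since $T(w,\xi\cdot x)=1$.

If $0<c<c^*$, then \eqref{maxmin} gives $w$ with $I(w,g)>cT(w,g)$ for all $g$. So $\gamma(w)\ge c$.

Conversely, suppose that $\gamma:=\gamma(w)>c>0$. Taking $g=\mu\,\xi\cdot x$ gives $I(w,0)+O(\mu^2)\ge\gamma\mu$ for small $\mu>0$. Hence $I(w,g)\ge I(w,0)>0$ for all $g$. Therefore $I\ge\gamma T$ holds whatever the sign of $T$, and
\[
I(w,g)-cT(w,g)\ge(1-c/\gamma)I(w,0)>0\qquad\text{for all }g .
\]
By \eqref{maxmin}, $\lambda(c)>0$, that is, $c<c^*$.
\end{proof}

\section{Disconnected survival sets for asymmetric kernels}

We first show how several potentials can be combined into one niche.

\begin{lemma}\label{glue}
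Let $\mathcal T\subset\R\setminus\{0\}$ be finite. Let $p_1,\dots,p_n$ be smooth bounded functions, and let $c_1,\dots,c_n\in\R$ satisfy
\[
\lambda(c_j;p_j)>0>\ol\lambda(s;p_j)\qquad\text{for }1\le j\le n,\ s\in\mathcal T .
\]
Then there is a smooth niche $a$ with $\{0,c_1,\dots,c_n\}\subset\cS(a)$ and $\mathcal T\cap\cS(a)=\varnothing$.
\end{lemma}

\begin{proof}
Put $c_{n+1}=0$ and $p_{n+1}=-1+b(\xi\cdot x)$, where $0\le b\in C_c^\infty(\R)$, $b(0)=3$ and $\|b\|_{L^1}$ is small. By Lemma~\ref{layer} with $\nu=0$, the hypothesis also holds for $j=n+1$.

Write $\cL_c^p$ for the operator with potential $p$. For $1\le j\le n+1$ and $s\in\mathcal T$ there are test functions $\varphi_j$, positive functions $\chi_{j,s}$ and a number $\kappa>0$ such that
\[
\cL_{c_j}^{p_j}\varphi_j\ge\kappa\varphi_j,\qquad \cL_s^{p_j}\chi_{j,s}\le-\kappa\chi_{j,s}.
\]
Choose $R$ with $\supp\varphi_j\subset B_R$ for all $j$. Take smooth cutoffs $\zeta,\tilde\zeta$ with values in $[0,1]$ such that $\zeta=1$ on $B_R$, $\supp\zeta\subset B_{R+1}$, $\tilde\zeta=1$ on $B_{R+2}$ and $\supp\tilde\zeta\subset B_{R+3}$. For $d>2R+6$, $\eta>0$ and $K>\max_j\|p_j\|_\infty$, put $x_j=jd\xi$ and
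\[
a=-K+\sum_j\bigl[\zeta\,(p_j+K)\bigr](\cdot-x_j),\qquad \chi_s=\eta+\sum_j\bigl[\tilde\zeta\chi_{j,s}\bigr](\cdot-x_j).
\]
Then $a$ is a smooth niche, and it equals $p_j(\cdot-x_j)$ on $x_j+B_R$. So $c_j\in\cS(a)$ for every $j$.

On $x_j+B_{R+1}$ we have $a\le p_j(\cdot-x_j)$, and hence
\[
\cL_s^a\chi_s\le-\kappa\min_{\ol B_{R+1}}\chi_{j,s}+\eta\|p_j\|_\infty+\sum_{l\neq j}\bigl[J*(\tilde\zeta\chi_{l,s})\bigr](\cdot-x_l).
\]
Each convolution vanishes at infinity. So we may fix $\eta$ small and $d$ large, independently of $K$, to make the right-hand side negative for all $j$ and $s$.

Outside these balls we have $a=-K$ and $\chi_s\ge\eta$. The remaining terms of $\cL_s^a\chi_s$ are bounded independently of $K$. For large $K$ we therefore have $\cL_s^a\chi_s\le0$ in $\R^N$. Lemma~\ref{basic}(iii) gives $s\notin\cS(a)$.
\end{proof}

Next we introduce the quantities that detect asymmetry. Let $J_0\ge0$ be continuous and integrable, with $J_0(0)>0$, finite second moments, and $\int zJ_0(z)\,dz=c_0\xi$ for some $c_0\in\R$. Define
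\begin{equation}\label{psi}
\Sigma=\int z\otimes z\,J_0(z)\,dz,\qquad\omega=\Sigma^{-1}\xi,\qquad
\psi(k)=\int J_0(z)\bigl(1-e^{-ik\cdot z}-ik\cdot z\bigr)\,dz .
\end{equation}
Then $\xi\cdot\omega>0$, and $\operatorname{Re}\psi(k)>0$ for $k\ne0$. For $k\neq0$ write $1/\psi=X+iY$ with $X>0$ and $Y$ real.

Suppose that $J_0=Je^{-\nu_0\cdot z}$ in the setting of Lemma~\ref{expand}, with $\cV\ne\{\nu_0\}$. At $(c_0,\nu_0)$ we then have $D_1=\psi(k)$, $\partial_cD_1=-i\,\xi\cdot k$ and $\nabla_\nu D_1=-i\nabla\psi(k)$. Therefore
\begin{equation}\label{ab}
\alpha=-4(\xi\cdot k)XY,\qquad\beta=2\nabla Y,\qquad
\alpha-\omega\cdot\beta=-2\bigl(\omega\cdot\nabla Y+2(\xi\cdot k)XY\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}(i)]
\textbf{Step 1. The optimal speed moves with the amplitude.}
Let $\nu_0$ minimize $m$ on $\xi^\perp$, and put $J_0=Je^{-\nu_0\cdot z}$. Then $\int zJ_0=-\nabla m(\nu_0)=c_0\xi$ for some $c_0\in\R$. Thus $\nu_0$ minimizes $\Lambda_0(c_0,\cdot)$ on $\R^N$, and Lemma~\ref{expand} applies.

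Since (S) fails, $J_0$ is not even. By Proposition~\ref{rigid} and \eqref{ab}, we can fix $k\ne0$ such that
\[
t_*:=\frac{\alpha-\omega\cdot\beta}{\xi\cdot\omega}\neq0 .
\]
We have $\varepsilon^{-4}H(\varepsilon^2\eta)\to\frac12\eta\cdot\Sigma\eta$ locally uniformly. So \eqref{exp} equals $C_\varepsilon+\varepsilon^4(G(t)+o(1))$, where
\[
G(t)=\alpha t-\tfrac12(t\xi+\beta)\cdot\Sigma^{-1}(t\xi+\beta)=G(t_*)-\tfrac12(\xi\cdot\omega)(t-t_*)^2 .
\]

\textbf{Step 2. Construction of $n$ separate intervals of survival.}
Put $\gamma=\frac12(\xi\cdot\omega)t_*^2>0$ and $c(\tau)=c_0+\varepsilon^2\tau t_*$. For $1\le j\le n$ let $\varepsilon_j=\varepsilon\sqrt j$ and
\[
p_j(x)=2\varepsilon_j\cos(k\cdot x)-C_{\varepsilon_j}-\varepsilon_j^4G(t_*)+\tfrac18\gamma\varepsilon^4 .
\]
Apply Step 1 with $\varepsilon_j$ in place of $\varepsilon$ and with $t=\tau t_*/j$. For fixed $\tau$, both $\lambda(c(\tau);p_j)$ and $\ol\lambda(c(\tau);p_j)$ equal
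\[
\gamma\varepsilon^4\bigl(\tfrac18-(\tau-j)^2+o(1)\bigr).
\]
For small $\varepsilon$ this is positive at $\tau=j$ and negative at $\tau=\frac12,\frac32,\dots,n+\frac12$. For small $\varepsilon$ we also have $c(\tau)\neq0$ for all $\tau\in[\frac12,n+\frac12]$, whether or not $c_0=0$.

Now apply Lemma~\ref{glue} with $c_j=c(j)$ and $\mathcal T=\{c(\frac12),\dots,c(n+\frac12)\}$. The speeds $0,c_1,\dots,c_n$ belong to $\cS(a)$, and any two of them are separated by a point of $\mathcal T$. So they lie in $n+1$ different components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(ii)]
We may take $\xi=1$. Let $c_0=0$, so that $\nu_0$ is the minimizer of $m$ on $\R$.

\textbf{Case 1: $\min m<1$, that is, $\nu_0\neq0$.}
Let $|c|$ be small, with $c\nu_0>0$. If $|\nu-\nu_0|\le|\nu_0|/2$, then $\Lambda_0(c,\nu)\ge m(\nu_0)-1+c\nu_0/2$. For the other values of $\nu$, $\Lambda_0(c,\nu)$ exceeds $m(\nu_0)-1$ by a fixed positive amount, by lower semicontinuity and superlinearity. Lemma~\ref{slow} with $P=1$ gives $\lambda(c;0)>m(\nu_0)-1$.

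Hence there are a speed $s$ strictly between $0$ and $c$, and a constant $a_0$, such that
\[
\lambda(c;a_0)>0>s\nu_0+m(\nu_0)-1+a_0 .
\]
Lemma~\ref{basic}(iii) shows that $a_0>0$. Let $\varphi$ be a test function that witnesses $\lambda(c;a_0)>0$. Put
\[
a=(a_0+1)\zeta-1+b,
\]
where $\zeta,b\in C_c^\infty(\R)$ are nonnegative, even and nonincreasing in $|x|$. We require that $\zeta\le1$, that $\zeta=1$ on $\supp\varphi$, that $b(0)=1$, and that $\|b\|_{L^1}$ is small.

Since $a\ge a_0$ on $\supp\varphi$, we have $c\in\cS(a)$. Since $a(0)>1$ and $a\le a_0+b$, Lemma~\ref{layer} with $\nu=\nu_0$ gives $0\in\cS(a)$ and $s\notin\cS(a)$.

\textbf{Case 2: $\nu_0=0$.}
Now $H=m-1\ge0$. For small $\delta$, the set $\cV$ is $\{0\}$, $[0,\delta]$, $[-\delta,0]$ or $[-\delta,\delta]$, and its nonzero points are interior to $\mathcal E$.

Suppose that $[0,\delta]\subset\cV$. Then $\int_{-\infty}^0|z|J<\infty$, and $H(\nu)/\nu$ decreases to $-\int zJ$ as $\nu\downarrow0$. Since $H\ge0$, we get $\int|z|J<\infty$. The same holds if $[-\delta,0]\subset\cV$. In every case, therefore, $D_1$ is $C^1$ on $\R\times\cV$, and Lemma~\ref{expand} applies.

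We claim that $k$ can be chosen so that \eqref{exp} equals $C_\varepsilon+\varepsilon^4(G(t)+o(1))$ with $G'(0)\neq0$.

Suppose first that $\cV\ne\{0\}$, $\int zJ=0$ and $\Sigma=\int z^2J<\infty$. By dominated convergence, $H(\nu)=\frac12\Sigma\nu^2+o(\nu^2)$ in $\cV$. Thus
\[
G(t)=\alpha t+\min_{\eta\in\mathcal C}\bigl\{\tfrac12\Sigma\eta^2+(t+\beta)\eta\bigr\},
\]
where $\mathcal C$ is $\R$, $[0,\infty)$ or $(-\infty,0]$. This function is $C^1$, and $G'(0)$ equals either $\alpha$ or $\alpha-\beta/\Sigma$. By \eqref{ab} and Proposition~\ref{rigid} with $J_0=J$, both numbers are nonzero for some $k$.

In the remaining situations, either $\cV=\{0\}$, or $\int zJ\neq0$, or $\int zJ=0$ and $\int z^2J=\infty$. In the last two, $H(\nu)/\nu^2\to\infty$ as $\nu\to0$ in $\cV\setminus\{0\}$. For nonzero mean this follows from $H(\nu)/|\nu|\to|\int zJ|$. For infinite variance it follows from Fatou's lemma, applied to $H(\nu)=\int J(z)(e^{-\nu z}-1+\nu z)\,dz$. In all three situations the minimum in \eqref{exp} tends to zero, so $G(t)=\alpha t$. Here
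\[
\alpha=\frac{4k}{|1-m(ik)|^4}\int J(z)(1-\cos kz)\,dz\int J(z)\sin kz\,dz ,
\]
which is nonzero for some $k$ because $J$ is not even. This proves the claim.

Choose a small $t\neq0$ with $G(t)>G(t/2)$. For small $\varepsilon$,
\[
\lambda(\varepsilon^2t;p^\varepsilon)>\ol\lambda(\varepsilon^2t/2;p^\varepsilon).
\]
After adding a constant to $p^\varepsilon$, the left-hand side is positive and the right-hand side is negative. Lemma~\ref{glue} gives a smooth niche with $0,\varepsilon^2t\in\cS(a)$ and $\varepsilon^2t/2\notin\cS(a)$.
\end{proof}

\appendix
\section{A rigidity property of the symbol}

\begin{proposition}\label{rigid}
Let $J_0$, $c_0$, $\omega$ and $1/\psi=X+iY$ be as in \eqref{psi}. Assume that $N=1$ or that $J_0$ has compact support. If $J_0$ is not even, there is $k\neq0$ such that
\[
Y(k)\neq0\qquad\text{and}\qquad\omega\cdot\nabla Y(k)+2(\xi\cdot k)X(k)Y(k)\neq0 .
\]
\end{proposition}

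\begin{proof}
Suppose that there is no such $k$. Then
\begin{equation}\label{ode}
\omega\cdot\nabla(Y^2)=-4(\xi\cdot k)XY^2\qquad\text{in }\R^N\setminus\{0\}.
\end{equation}
We show that $J_0$ is even.

\textbf{Step 1. The line through the origin.}
Let $y(s)=Y(s\omega)^2$ for $s>0$. Since $\omega\cdot\Sigma\omega=\xi\cdot\omega$, we have $\psi(s\omega)=\frac12(\xi\cdot\omega)s^2+o(s^2)$ as $s\to0$. Hence
\[
s^2X(s\omega)\to\frac2{\xi\cdot\omega},\qquad y(s)=o(s^{-4}).
\]
By \eqref{ode}, $y'=-(8+o(1))\,y/s$. So near $0$ the nonnegative function $s^7y(s)$ is nonincreasing, and it tends to $0$ as $s\to0$. Thus $y$ vanishes near $0$. Since \eqref{ode} is linear in $y$, it vanishes on all of $(0,\infty)$. This means that
\[
0=\operatorname{Im}\psi(s\omega)=\int J_0(z)\sin(s\,\omega\cdot z)\,dz-c_0(\xi\cdot\omega)s\qquad\text{for all }s>0 .
\]
The integral is bounded in $s$, so $c_0=0$. If $N=1$, the sine transform of $J_0$ vanishes, and $J_0$ is even.

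\textbf{Step 2. The parallel lines.}
Let $J_0$ have compact support. Since $c_0=0$, the Riemann--Lebesgue lemma gives $\psi(k)\to\int J_0>0$ as $|k|\to\infty$. So $X$ has a positive limit at infinity.

Fix $k_0\in\R^N$. Integrate \eqref{ode} along the line $k_0+s\omega$ for large $|s|$. Since $\xi\cdot\omega>0$, this gives $Y(k_0+s\omega)=O(e^{-\gamma s^2})$ as $s\to\pm\infty$, for some $\gamma>0$. Because $\operatorname{Im}\psi=-|\psi|^2Y$, the same bound holds for
\[
\operatorname{Im}\psi(k_0+s\omega)=\int e^{is\,\omega\cdot z}\,e^{ik_0\cdot z}\,\frac{J_0(z)-J_0(-z)}{2i}\,dz .
\]
As a function of $s$, this is the Fourier transform of a compactly supported finite complex measure on $\R$. By the Gaussian decay, that measure has a real analytic density, and so it is zero. Taking $s=0$ gives $\int J_0(z)\sin(k_0\cdot z)\,dz=0$. Since $k_0$ was arbitrary, $J_0$ is even.
\end{proof}

\end{document}
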